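\documentclass[11pt,a4paper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{enumerate}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dm}{\mbox{{\tt delete}-{\tt min}}}
\newcommand{\dc}{\mbox{{\tt decrease}-{\tt key}}}
\newcommand{\ins}{\mbox{{\tt insert}}}
\newcommand{\meld}{\mbox{{\tt meld}}}

\title{Pairing heaps: a short analysis of the forward variant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When the minimum is removed from a pairing heap, the remaining trees are linked in adjacent pairs and then accumulated into one tree. In the forward variant, proposed by Fredman, Sedgewick, Sleator, and Tarjan in 1986, both rounds go from left to right. Dorfman, Kaplan, Kozma, and Zwick proved that this variant supports insertion and deletion of the minimum in amortized time $O(\log n\cdot 4^{\sqrt{\log n}})$, where $n$ is the current size of the heap.

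We give a simpler proof of their theorem, which also improves the bound to $O(\log n\cdot\log\log n)$. The proof never looks at the keys. It fixes a threshold on subtree sizes and uses a potential that depends only on the lengths of the runs of consecutive siblings below the threshold.
\end{abstract}

\section{Introduction}

A heap maintains a collection of keys under insertions and deletions of the minimum, and often under further operations such as \meld\ and \dc. The pairing heap of Fredman, Sedgewick, Sleator, and Tarjan~\cite{pairing} is among the simplest efficient heaps. Small changes to its definition, however, lead to data structures that have been surprisingly hard to analyse. This paper is about one of them.

\paragraph{Self-adjusting data structures.}
Like the splay tree~\cite{ST85}, the pairing heap keeps no balance information, and its tree can take any shape. A single operation may need linear time. One therefore bounds the cost of a whole sequence of operations, usually with a potential function, and most of the difficulty lies in finding a suitable one.

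\paragraph{Description of pairing heaps.}
The keys are stored in the nodes of an ordered rooted tree, and no key is smaller than that of its parent. A \emph{link} joins two trees in constant time. The root with the larger key (the \emph{loser}) is attached as the new leftmost child of the other root (the \emph{winner}), with ties broken arbitrarily. An \ins\ creates a one-node tree and links it with the existing tree, if there is one.

A \dm\ removes the root and combines its children $x_1,\dots,x_k$ in two rounds. The \emph{pairing round} links $x_1$ with $x_2$, $x_3$ with $x_4$, and so on, leaving $x_k$ alone if $k$ is odd. Call the survivors $y_1,\dots,y_{\lceil k/2\rceil}$, from left to right. The \emph{accumulation round} starts at one end of this list and links each successive node with the \emph{current minimum}, that is, the root of the tree accumulated so far.

\paragraph{Pairing heap variants.}
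The \emph{standard} variant accumulates from right to left. Fredman et al.~\cite{pairing} bounded its amortized cost by $O(\log n)$, using the potential function of splay trees. The \emph{multipass} variant repeats the pairing round until one tree is left, and the \emph{pure} variant attaches all survivors of one pairing round, in order, to the smallest of them. Logarithmic bounds for \dm\ in these two variants are due to Sinnamon and Tarjan~\cite{STefficiency} and to Tarjan and Xu~\cite{TX}, respectively.

The \emph{forward} variant accumulates from left to right, so that both rounds fit in a single pass. As a side effect it reverses long stretches of siblings, which defeats the splay tree analysis. Fredman et al.\ obtained only $O(\sqrt n)$ for it. Dorfman, Kaplan, Kozma, and Zwick~\cite[Theorem~1]{DKKZ} lowered this to $O(\log n\cdot 4^{\sqrt{\log n}})$ for \ins\ and \dm. We know of no later improvement or simplification of their analysis. We prove the following.

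\begin{restatable}{theorem}{mainclaim}\label{thm:main}
In any sequence of \ins\ and \dm\ operations on an initially empty forward-variant pairing heap, each operation has amortized cost $O(\log n\cdot\log\log n)$, where $n$ is the size of the heap at the time of that operation.
\end{restatable}

Logarithms are to base $2$, and in asymptotic bounds $n$ stands for $\max\{n,4\}$. Since $\log\log n=o(4^{\sqrt{\log n}})$, Theorem~\ref{thm:main} contains the theorem of Dorfman et al. Its proof uses no earlier results.

\paragraph{Sizes and runs.}
Fix a threshold $2^j$. Think of a node as heavy if its subtree has at least $2^j$ nodes, and as light otherwise. The light children of a heavy node form runs of consecutive siblings, and we give each run a potential that is a bounded concave function of its length. Reversing a run is then free.

A pairing link between a heavy and a light node moves the light node from one run to another. Leaving the old run releases a unit of potential, unless that run is long, which can happen for only a small fraction of the links. Joining the new run costs at most one unit. Now, as long as the size of a node stays in $[2^j,2^{j+1})$, it acquires only light children. These all join the \emph{same} run, at a bounded total cost. The links won by such nodes therefore drain the potential, and there cannot be many of them. Summing over $j$ gives the theorem.

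By comparison, the proof in~\cite{DKKZ} sorts nodes into categories by the ranks of their keys, including keys that have yet to be inserted. It combines a node potential with a potential on ``boxes'' of siblings, which are created, shrunk, and destroyed subject to three invariants. It also counts changes of the current minimum, and restarts in epochs as $n$ varies. We need no ranks, box invariants, or epochs, and changes of the current minimum cost us nothing.

Several of our ingredients have appeared before. The closest is the observation behind the boxes of~\cite{DKKZ}: a contiguous group of siblings is halved by pairing and stays contiguous when reversed. Tarjan and Xu~\cite{TX} also follow groups of consecutive siblings, and use the fact that a group has at most two links at its boundary in each of logarithmically many rounds. Sinnamon and Tarjan~\cite{STsimpler} count links through doublings of subtree sizes. Iacono and Yagnatinsky~\cite{IY} classify nodes by a size threshold and assign potential to adjacent large siblings. A truncated count of children is already the basis of the $O(\sqrt n)$ bound in~\cite{pairing}. What we add is the potential on runs, applied separately to each threshold.

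\section{Analysis of the forward variant}\label{sec:analysis}

Fix a sequence of \ins\ and \dm\ operations that starts with an empty heap. We append \dm\ operations until the heap is empty again. This is harmless, as all pairing links will be charged to the insertions. As in~\cite{DKKZ}, we view the two rounds of a \dm\ as taking place among the children of the root, which is removed afterwards.

The \emph{size} of a node is the number of nodes in its subtree, including itself. It changes only when the node wins a link, and then it grows. The \emph{level} of a node of size $s$ is $\lfloor\log s\rfloor$. A \emph{pairing link} is a link made in a pairing round. For $j\ge1$, let
\begin{itemize}
\item $P_j$ be the number of pairing links whose winner has level $j$ just after the link, and
\item $N_j$ be the number of insertions after which the heap has at least $2^j$ items.
\end{itemize}
The total number of pairing links is $P=\sum_{j\ge1}P_j$.

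Since the heap starts and ends empty, $N_j$ is also the number of deletions from a heap of at least $2^j$ items. When a node is deleted, its size equals that of the heap. Hence \emph{exactly $N_j$ nodes ever have size at least $2^j$}.

\subsection{A single level}\label{sec:level}

Fix integers $j\ge1$ and $K\ge1$. Every node is created \emph{light}. It is \emph{promoted} to \emph{heavy} in the operation during which its size first becomes at least $2^j$, and we let the promotion take place \emph{before} the links of that operation. In this way no node changes its type during a round. A link between a light and a heavy node is \emph{mixed}.

A \emph{run} is a maximal nonempty sequence of consecutive light children of a heavy node. The potential is
\[
\Phi=\sum_{\text{runs }R} g(|R|),\qquad\text{where}\quad
g(r)=\sum_{i=1}^{r}w_i,\qquad
w_i=\begin{cases}\min\{1,4/i\}&\text{if } i\le K,\\ 0&\text{if } i>K.\end{cases}
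\]
Let $G=g(K)\le 4(1+\ln K)$. We first collect some simple facts.

\begin{lemma}\label{lem:obs}
The following hold.
\begin{enumerate}[(i)]
\item The function $g$ is nondecreasing, $g(r)\le G$, and $g(a+b)\le g(a)+g(b)$.
\item If $c\in\{0,1,2\}$ and $c\le r\le K$, then $g(r)-g(\lceil (r-c)/2\rceil)\ge c$.
\item Every mixed link is won by its heavy node.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The weights $w_i$ are nonnegative and nonincreasing, and they vanish for $i>K$.

(ii) We may assume $c\ge1$. The difference is a sum of $\lfloor (r+c)/2\rfloor\ge\max\{c,r/2\}$ weights, each at least $\min\{1,4/r\}$. It is therefore at least $\min\{c,2\}=c$.

(iii) The loser of a link wins no further link in the same operation. So if the loser is heavy, its size is already at least $2^j$. The size of the winner then exceeds $2^j$ after the link, and the winner is heavy too.
\end{proof}

\begin{lemma}\label{lem:level}
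$P_j\le (3G+2)\,N_j+4P/K$.
\end{lemma}

\begin{proof}
Let $M$ be the number of mixed pairing links. We add up the changes of $\Phi$ over the entire sequence. A \dm\ with a light root involves no heavy nodes, and hence no runs and no mixed links, so we only consider those with a heavy root.

\medskip\noindent\textit{Promotions.}
When a node $x$ is promoted, the run containing it, if any, splits into at most two shorter runs. The children of $x$ have size less than $2^j$ and take part in no link of this operation. They are thus all light, and form at most one new run. Each of the two effects adds at most $G$ to $\Phi$, so promotions add at most $2GN_j$ in total.

\medskip\noindent\textit{Insertions.}
The link of an \ins\ adds at most one node to a run, and does so only if the winner is heavy, that is, if the resulting heap has at least $2^j$ items. These links add at most $N_j$ in total.

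\medskip\noindent\textit{Pairing round: the children of the root.}
By Lemma~\ref{lem:obs}(iii), a pair containing a heavy node leaves a heavy survivor, so distinct runs stay separated. Consider a run of length $r$. It loses $c\le2$ nodes, at its ends, in mixed links. Its other nodes are paired with each other, except possibly for the last child of the root. Its new length is therefore $\lceil (r-c)/2\rceil$. If $r\le K$, its potential drops by at least $c$, by Lemma~\ref{lem:obs}(ii).

If $r>K$, the potential of the run does not increase, and the run takes part in at least $K/2$ links of this round. No pairing link involves two runs, so this case arises at most $2P/K$ times in the entire sequence, and accounts for at most $4P/K$ mixed links. Altogether, these changes decrease $\Phi$ by at least
\begin{equation}\label{eq:down}
M-4P/K.
\end{equation}

\noindent\textit{Pairing round: the children of the winners.}
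Only a mixed link affects the runs below its winner. It creates or extends a run by one node, which costs $w_r\le1$, where $r$ is the new length of the run.

Many of these links are cheaper. Call a link of any kind \emph{steady} if its winner has level $j$ both before and after it. The winner $x$ of a steady link is heavy. The loser has size less than $2^j$, so it is light, and it remains a light child of $x$ until the operation that deletes $x$. Since sizes never decrease, the steady links won by $x$ are consecutive among all links won by $x$. The $i$-th of them therefore puts its loser in a run of length at least $i$, and costs at most $w_i$. Together they cost at most $\sum_i w_i=G$.

Each node enters level $j$ at most once, so at least $P_j-N_j$ of the $M$ mixed pairing links are steady. These cost at most $GN_j$ in total, and the others cost at most $1$ each. Altogether, these changes increase $\Phi$ by at most
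\begin{equation}\label{eq:up}
M-(P_j-N_j)+GN_j.
\end{equation}

\noindent\textit{Accumulation round.}
By Lemma~\ref{lem:obs}(iii), the current minimum is heavy from the first heavy node on. So if a run is preceded by a heavy node, all its nodes lose, one after another, to the same heavy node. The run is thereby moved, reversed but in one piece, to the front of that node's children. There it may merge with another run, which by Lemma~\ref{lem:obs}(i) does not increase $\Phi$.

A run at the very start of the list first shrinks to one node, its losers going below light nodes, where there are no runs. If a heavy node follows, this one-node run then moves below it in the same way. Finally, a link between two heavy nodes changes no run. Hence the round does not increase $\Phi$.

\medskip\noindent\textit{Deleting the root.}
This can only remove a run, and does not increase $\Phi$.

\medskip
The potential is $0$ at the start and at the end. Combining the promotions and insertions with \eqref{eq:down} and \eqref{eq:up}, we get
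\[
0\;\le\;2GN_j+N_j-(M-4P/K)+(M-P_j+N_j+GN_j).
\]
The terms $M$ cancel, and the lemma follows.
\end{proof}

\subsection{The main result}\label{sec:main}

\mainclaim*

\begin{proof}
Apply Lemma~\ref{lem:level} to each $j\ge1$ with $K=8j(j+1)$, and write $G_j=O(\log(j+1))$ for the corresponding value of $G$. Summing over $j$,
\[
P\;\le\;\sum_{j\ge1}(3G_j+2)N_j+\frac P2\sum_{j\ge1}\frac1{j(j+1)}
\;=\;\sum_{j\ge1}(3G_j+2)N_j+\frac P2 .
\]
Thus $P\le2\sum_{j\ge1}(3G_j+2)N_j$. An insertion that brings the heap to size $n$ is counted in $N_j$ exactly for $j\le\log n$, so its share of this bound is
\[
2\sum_{j=1}^{\lfloor\log n\rfloor}(3G_j+2)=O(\log n\cdot\log\log n).
\]
An accumulation round makes no more links than the pairing round before it. The original sequence therefore takes time $O(P)$, plus $O(1)$ per operation, and the theorem follows.
\end{proof}

The decay of the weights is needed only for the sharper bound. If we set $w_i=1$ for all $i\le K$, then $g(r)=\min\{r,K\}$, parts (i) and (ii) of Lemma~\ref{lem:obs} are immediate, and $G_j=O(j^2)$. The same proof then gives $O(\log^3 n)$, which already implies the theorem of~\cite{DKKZ}.

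\paragraph{Meld.}
Suppose there are several heaps, and \meld\ links the roots of two of them. As in~\cite{DKKZ}, let $n$ now count the items of all heaps together, and define $N_j$ using this count. Then $N_j$ is still an upper bound on the number of nodes that become heavy and on the number of insertions with a heavy winner, which is all that we used. Like the link of an \ins, the link of a \meld\ adds at most $1$ to $\Phi$, and only for $j\le\log n$. Theorem~\ref{thm:main} thus continues to hold, with amortized cost $O(\log n)$ for \meld.

\paragraph{Other variants.}
The direction of the accumulation round plays no real role in the proof. If the round goes from right to left, runs still move in one piece, so the same argument covers the standard variant, although it does not recover the known $O(\log n)$ bound.

Our extra factor $\log\log n$ is the largest potential that a single run can have. We leave open whether it can be removed for the forward variant. Like Dorfman et al., we also leave open the cost of \dc, under which sizes are no longer monotone.

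\begin{thebibliography}{9}

\bibitem{DKKZ}
Dani Dorfman, Haim Kaplan, L\'aszl\'o Kozma, and Uri Zwick.
\newblock Pairing heaps: the forward variant.
\newblock In {\em MFCS 2018}, LIPIcs, Article 13, 2018. arXiv:1709.01152.

\bibitem{pairing}
Michael~L. Fredman, Robert Sedgewick, Daniel~D. Sleator, and Robert~E. Tarjan.
\newblock The pairing heap: A new form of self-adjusting heap.
\newblock {\em Algorithmica}, 1(1):111--129, 1986.

\bibitem{IY}
John Iacono and Mark Yagnatinsky.
\newblock A linear potential function for pairing heaps.
\newblock arXiv:1606.06389, 2016.

\bibitem{STsimpler}
Corwin Sinnamon and Robert~E. Tarjan.
\newblock A simpler proof that pairing heaps take $O(1)$ amortized time per insertion.
\newblock arXiv:2208.11791, 2022.

\bibitem{STefficiency}
Corwin Sinnamon and Robert~E. Tarjan.
\newblock Efficiency of self-adjusting heaps.
\newblock arXiv:2307.02772, 2023.

\bibitem{ST85}
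Daniel~D. Sleator and Robert~E. Tarjan.
\newblock Self-adjusting binary search trees.
\newblock {\em J. ACM}, 32(3):652--686, 1985.

\bibitem{TX}
Robert~E. Tarjan and Xiaoyang Xu.
\newblock Pure pairing heaps.
\newblock arXiv:2607.23118, 2026.

\end{thebibliography}

\end{document}
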